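# Anomalous pairing of bosons at strong coupling: Continuous Mott transitions in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two numerical scenarios have been reported for the Bose-Hubbard model with two-body repulsion $U$ and three-body attraction $W$: a direct first order transition between the Mott lobes at densities $\rho=1$ and $\rho=3$, or an intervening phase of boson pairs. We decide between them by a proof. It holds in every dimension, for all $U<|W|<3U$, at fixed small hopping and without a cutoff on the site occupation. The lobes are separated by a window whose edges we compute. Both Mott transitions are continuous, and we obtain their critical laws. Throughout the window single atoms are gapped, while near its edges the pairs are coherent over a diverging length. The main tool is an operator inequality which compares the full model with a pair Hamiltonian up to a small relative error, uniformly in the volume and the density. Pair order at infinite distance is not established.

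---

Bosons in an optical lattice realize the Bose-Hubbard model and its transition from a superfluid to a Mott insulator (MI) [1]. On-site interactions among three or more atoms have been measured in these systems, and there are schemes to tune them [2]. Such terms can change which particles carry the mass current. For example, two-body attraction combined with a three-body hard core is predicted to give a pair superfluid (PSF) [3].

Pairing may also occur when the two-body force is repulsive. Safavi-Naini *et al.* [4] proposed the model

$$
H=-tK+\frac U2\sum_i n_i(n_i-1)+W\sum_i\delta_{n_i,3},\qquad K=\sum_{\langle ij\rangle}(a_i^\dagger a_j+\mathrm{H.c.}),\tag{1}
$$

where $a_i$ annihilates a boson at site $i$ and $n_i=a_i^\dagger a_i$. For $W=-1.5U$ in two dimensions they reported a first order transition from MI(1) directly to MI(3). Singh, Greschner and Mishra [5] found a PSF between the lobes instead, using the density matrix renormalization group and cluster mean-field theory (CMFT), and supported it by an estimate of the pair hopping. Their preprint leaves the order of the MI-PSF transitions in two dimensions open. Tensor network calculations later found the PSF in a related model [6]. This evidence is numerical or approximate. The closest rigorous work we know of bounds the Mott regions of the ordinary Bose-Hubbard model [7].

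Can the question be decided for the infinite system? No finite order of perturbation theory suffices. A truncated Schrieffer-Wolff transformation leaves a fixed error per site [8], whereas the energy which determines the order of the transition vanishes with the pair density. A small density jump can therefore hide in the remainder. Below we obtain an error which vanishes together with that energy.

We set $U=1$ and $w=-W\in(1,3)$, and work on a $d$-dimensional periodic hypercubic lattice with $V=L^d$ sites, $L\ge3$. Positive constants $c$ and $C$ depend only on $d$ and $w$. So do the constants in $O(\cdot)$ and in $\asymp$, which denotes upper and lower bounds up to constant factors. All results hold for $0<t\le t_0(d,w)$.

At the chemical potential $\mu_0=(3-w)/2$ the occupations 1 and 3 are degenerate. Up to a constant, $H-\mu_0N=H_0-tK$, with $H_0=\sum_i\varepsilon_{n_i}$ and

$$
\varepsilon_1=\varepsilon_3=0,\qquad \varepsilon_0=\frac{3-w}2,\qquad \varepsilon_2=\frac{w-1}2,\qquad \varepsilon_4=\frac{3(1+w)}2 .
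$$

We call every occupation $n\ne1,3$ a *defect*. Defects satisfy $\varepsilon_n\ge c(n+1)^2$. Define

$$
J=\frac{3t^2}{\varepsilon_2},\qquad A_1=\frac{4t^2}{\varepsilon_0+\varepsilon_2},\qquad A_2=\frac{4t^2}{\varepsilon_0+\varepsilon_4},\qquad A_3=\frac{24t^2}{\varepsilon_2+\varepsilon_4},
$$

$$
G=4J+2A_2-A_1-A_3=t^2\Big[\frac{24}{w-1}+\frac8{w+3}-4-\frac{24}{2w+1}\Big].\tag{2}
$$

The first term in the bracket exceeds 12, and the two negative terms total less than 12 in magnitude. Hence $G>0$ for all $1<w<3$.

For the lobe $r\in\{1,3\}$ put $\bar r=4-r$. A site with occupation $\bar r$ carries a *pair*, of particles if $r=1$ and of holes if $r=3$. Let $b_i=|r\rangle\langle\bar r|_i$ and $p_i=b_i^\dagger b_i$, and let $q_{ij}=(|13\rangle-|31\rangle)(\langle13|-\langle31|)$ act on sites $i,j$. The pair Hamiltonian is

$$
\mathcal H_r=H_0+\sum_{\langle ij\rangle}\big(Jq_{ij}+Gp_ip_j\big)\ \ge0.\tag{3}
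$$

Without defects this is an XXZ model of anisotropy $G/2J-1$, as is familiar for tightly bound pairs [9]. Let $e_p(\delta)$ be its ground state energy per site at pair density $\delta$ in the thermodynamic limit. We define the healing length $\xi(\delta)$ by

$$
\xi^{-2}=\delta^2\quad(d=1),\qquad \xi^{-2}=\frac{\delta}{\ln(2/\delta)}\quad(d=2),\qquad \xi^{-2}=\delta\quad(d\ge3).
$$

Finally, $e(\rho)$ denotes the convex ground state energy density of the full model (1). A *density at* $\mu$ is any minimizer of $e(\rho)-\mu\rho$. The phase diagram is as follows.

**Theorem 1.** *There are chemical potentials*

$$
\mu_1=\mu_0-d(2J+A_2-A_1)+O(t^3),\qquad \mu_3=\mu_0+d(2J+A_2-A_3)+O(t^3)\tag{4}
$$

*such that $\rho=1$ for $\mu_0-c\le\mu\le\mu_1$ and $\rho=3$ for $\mu_3\le\mu\le\mu_0+c$. For $\mu_1<\mu<\mu_3$ every density obeys $1<\rho<3$. In this window, whenever $\delta=|\rho-r|/2\le1/2$,*

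$$
|\mu-\mu_r|\asymp J/\xi(\delta)^2.\tag{5}
$$

*Moreover, uniformly in $1\le\rho\le3$,*

$$
e(\rho)-e(r)-\mu_r(\rho-r)=[1+O(t)]\;e_p\big(|\rho-r|/2\big).\tag{6}
$$

Thus there is no direct MI(1)-MI(3) transition at small $t$, and the density leaves each lobe continuously. As $x=|\mu-\mu_r|/J\to0$, Eq. (5) gives

$$
|\rho-r|\asymp\sqrt x\quad(d=1),\qquad |\rho-r|\asymp x\ln(1/x)\quad(d=2),\qquad |\rho-r|\asymp x\quad(d\ge3).
$$

These are the dilute Bose gas laws expected at a generic Mott transition [1].

For $W=-1.5U$, Eq. (4) reads

$$
\mu_1=\tfrac34-\tfrac{188}{9}\,d\,t^2+O(t^3),\qquad \mu_3=\tfrac34+\tfrac{170}{9}\,d\,t^2+O(t^3).
$$

This can be compared with CMFT. On a $2\times2$ cluster with vanishing atomic mean field each site has two neighbours, so the second order formula applies with $d=1$. At $4t=0.05$ it gives $\mu_3=0.75295$, consistent with Ref. [5], which places $0.753125$ just inside MI(3). To this order the window on the square lattice is twice as wide as on that cluster.

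We next show that the states in the window are paired.

**Theorem 2.** *Let $|\mu-\mu_0|\le c$, and take expectations in a ground state of $H-\mu N$ with definite $N$. Uniformly in $L$:*

*(a) Every sector with $N-V$ odd lies at least $c$ above the ground state.*

*(b) $0\le\langle a_i^\dagger a_j\rangle\le(Ct)^{|i-j|}$ for lattice distance $|i-j|\ge2$.*

*(c) For $d=1$, the parity order of any interval $I$ obeys $|\langle e^{\mathrm i\pi\sum_{k\in I}n_k}\rangle|\ge1-Ct^2$.*

*(d) If $V<N<3V$, $\delta=|N/V-r|/2$ and $i\ne j$, then*

$$
\langle(a_i^\dagger)^2a_j^2\rangle\ge6\delta\Big[1-Ct-C\frac{|i-j|^2}{\xi(\delta)^2}\Big]-Ce^{-2|i-j|}.\tag{7}
$$

Parts (a) and (c) establish the even steps in $N$ and the parity order seen numerically in Ref. [5]. By (b) and (d), atomic coherence is lost within a few sites, while pair coherence extends over distances of order $\xi$. For $d\ge2$ the number $\delta\xi^d$ of pairs in such a region diverges at the lobes.

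Theorem 1 and Eq. (7) both follow from one inequality.

**Theorem 3.** *For $r=1,3$ there are a unitary $\mathcal U$, a constant $E_r$ and a number $\mu_r(L)$ of the form (4) such that*

$$
(1-Ct)\,\mathcal H_r\ \le\ \mathcal U^\dagger\big(H-\mu_r(L)N\big)\mathcal U-E_r\ \le\ (1+Ct)\,\mathcal H_r.\tag{8}
$$

*The unitary is real, translation invariant and conserves $N$.*

There is no additive error in Eq. (8), although $\mathcal H_r$ is gapless. By the min-max principle, it reproduces every excitation energy in every sector to relative accuracy $O(t)$.

The reason is that only the Mott state and the band of one pair need to be dressed exactly, and this can be done by a convergent iteration. Each remaining term either corrects the pair dispersion, or acts between states which contain a defect or two nearby pairs. The former is controlled by the pair kinetic energy. The latter is controlled by the defect energy, or by the kinetic energy together with the repulsion $G>0$. Complete proofs are given in the supplementary material.

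These proofs use only $\varepsilon_1=\varepsilon_3=0$, the bound $\varepsilon_n\ge c(n+1)^2$ on defects, and $4J+2A_2-A_1-A_3>0$. They therefore also cover conventional multi-body interactions $\sum_kU_k\binom nk$ with these properties. One example is the choice $U_3=-2U_2$, $U_4=6U_2$ of Ref. [6], for which $G=44t^2/(3U_2)$.

Some questions remain open. We have not proved that pair correlations stay positive as $|i-j|\to\infty$ in $d\ge2$, which is what a pair condensate in the strict sense requires. Long range order is known for certain XXZ models at half filling [10]. Recent preprints establish it for the dilute hard-sphere gas [11] and the half-filled fermionic Hubbard model [12], but none of these theorems covers Eq. (1). We also do not exclude further transitions inside the window, and we have not evaluated $t_0$.

In summary, at strong coupling the lobes MI(1) and MI(3) are separated in every dimension by a paired region of width $dG+O(t^3)$. This region has a single-particle gap, and it is entered from either lobe through a continuous transition with the critical law (5).

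---

# Supplementary material

Here we prove Theorem 2(a)-(c) by an imaginary time expansion and Theorem 3 by an iterated unitary transformation. Theorem 1 and Theorem 2(d) are then deduced from Theorem 3.

## Parity lines

We use a quantum Peierls argument [13,7] in which only the parity of the occupations is followed. The gapless pair motion is bounded in operator norm.

Up to a constant, $H-\mu N$ equals $\tilde H=\sum_iv(n_i)-tK$ with $\min v=0$. For $|\mu-\mu_0|\le c$, every even $m$ satisfies $v(m)\ge c(m+1)^2$. Hence, for some $\gamma=\gamma(w)>0$,

$$
u(\tau):=\max_{m\ \mathrm{even}}(m+1)e^{-|\tau|v(m)}\le C|\tau|^{-1/2}e^{-2\gamma|\tau|}.\tag{S1}
$$

Let $E_*$ be the lowest eigenvalue of $\tilde H$ over all $N$. Let $\tilde H_X$ be $\tilde H$ with all terms touching a set of sites $X$ deleted. As a trial state for $\tilde H$, take a ground state of $\tilde H_X$ and fill $X$ with a number state on which $v=0$. The deleted terms have zero expectation, so

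$$
\tilde H_X\ge E_*.\tag{S2}
$$

By the Perron-Frobenius theorem, each sector of fixed $N$ has a unique normalized ground state $\psi$, positive in the occupation basis. Expand $\langle\psi|e^{-\beta(\tilde H-E_*)}|\psi\rangle$ in the hopping, possibly with $a_i^\dagger a_j$ inserted at time $\beta/2$. The result is a sum over histories with positive weights.

A *segment* is a maximal time interval during which a given site has even occupation. A hop changes the parity of both its sites, so it joins exactly two segment ends. Segments thus form disjoint *lines*, which may run forward and backward in time. A line is closed, or has its ends at the time boundaries or at the inserted operators.

**Weight of a line.** Fix a line, including the bonds, directions and times of its $k$ hops. Let $\tau_l$ be the signed durations of its segments. We claim that the histories containing it have total weight density at most

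$$
t^k\prod_lu(\tau_l).\tag{S3}
$$

Between consecutive events the line occupies a fixed set $X$, which no other hop touches. Summing over the rest of the history gives the propagator of $\tilde H_X-E_*$. This is a contraction by (S2).

Each ladder operator at a segment end is a contraction times $(n+1)^{1/2}$, with the latter factor placed on the side of the segment. These diagonal factors commute with everything that happens during the segment. They combine with $e^{-|\tau_l|v(n)}$ and the projector on even $n$ into an operator of norm at most $u(\tau_l)$. This proves (S3).

**Sum over lines.** Each hop has $2d$ possible neighbours and two directions. The lines with $k$ hops which start at a given point and end a signed time $\tau$ later therefore contribute at most

$$
(4dt)^k\,u^{*(k+1)}(\tau),\tag{S4}
$$

where $*$ denotes convolution on $\mathbb R$.

Consider among them the lines with $\sum_l|\tau_l|\ge T\ge1$. Extract a factor $e^{-\gamma T}$ and replace $u$ by $\tilde u=e^{\gamma|\tau|}u$. Use the time constraint to eliminate the longest segment. Its duration is at least $T/(k+1)$, so there $\tilde u\le C\sqrt{k+1}$. For small $t$, these long lines contribute at most

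$$
Ce^{-\gamma T}\sum_{k\ge0}(k+1)^{3/2}\big(4dt\|\tilde u\|_1\big)^k\le Ce^{-\gamma T}.\tag{S5}
$$

**Proof of Theorem 2(a).** If $N-V$ is odd, the number of even sites is odd. Some line must then join time $0$ to time $\beta$. By (S5), the lowest eigenvalue $\tilde E_N$ in this sector obeys $e^{-\beta(\tilde E_N-E_*)}\le CVe^{-\gamma\beta}$. Letting $\beta\to\infty$ gives $\tilde E_N\ge E_*+\gamma$.

**Proof of Theorem 2(b).** Now $\psi$ has energy $E_*$. The line starting at $i$ ends at $j$ or at a time boundary. The second contribution vanishes as $\beta\to\infty$, by (S5). The first needs $k\ge|i-j|\ge2$ hops. Young's inequality gives $\|u^{*(k+1)}\|_\infty\le\|u\|_{3/2}^3\|u\|_1^{k-2}$, and both norms are finite by (S1). Summing (S4) over $k$ proves the upper bound. The lower bound follows from $\psi\ge0$.

**Proof of Theorem 2(c).** The absolute value of the parity order is at least $1-2P$. Here $P$ is the probability that $I$ contains an odd number of even sites at time $\beta/2$. Lines which reach from that time to a boundary are negligible as $\beta\to\infty$.

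A closed line crosses the time slice an even number of times. The event thus requires a closed line which crosses it both inside and outside $I$. Such a line has a hop on one of the two end bonds of $I$, within a time $\sum_l|\tau_l|$ of the slice. By (S3),

$$
P\le C\sum_{k\ge2}k\,(4t)^k\,\big\||\tau|u\big\|_\infty\|u\|_1^{k-1}\le Ct^2.\qquad\square
$$

## Dressing the Mott state and one pair

The iteration below adapts schemes developed for gapped ground states [14]. Dressed one-particle bands were constructed by another method in Ref. [15].

**Words.** Fix $r$, and let $D$ be the projector on the defect levels of a site. A *letter* is one of $D$, $DaD$, $Da^\dagger D$, or a matrix unit $|m\rangle\langle n|$ with $(m,n)\neq(r,r)$. A *word* $O$ is a product of letters on a set $X$ of distinct sites. We require that it conserve $N$ and contain at most two of the unbounded letters $DaD$ and $Da^\dagger D$. Since $a-DaD$ is a combination of four matrix units, $K$ is a finite sum of words on each bond.

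The left or right *side* of a word is *defective* if the word contains a letter built from $D$, or a matrix unit whose index on that side is a defect. Otherwise the side is *regular*, and its indices $\bar r$ count its pairs.

A word is *bad* if one side is defective and the other is regular with at most one pair. These are the words we shall remove.

A bad word consists of matrix units $|m_i\rangle\langle n_i|$. It obeys $[H_0,O]=\pm E_OO$, where $E_O$ is the energy of its defective side. Suppose that this is the left side. All but at most one $n_i$ equal $r$, so all but at most one $m_i$ differ from $r$. Number conservation gives

$$
2\,\#\{i:m_i=\bar r\}\le2+\sum_{i:\ m_i\ \text{defect}}|m_i-r|.
$$

Since at least one defect is present, it follows that

$$
\omega(O):=\sum_{i\in X}\big(1+\max(m_i,n_i)\big)\le CE_O.\tag{S6}
$$

**Norms.** Let $s(O)$ be the number of sites in a smallest connected set containing $X$. For a translation invariant formal sum $\Phi=\sum_Oc_OO$ define

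$$
\|\Phi\|_\kappa=V^{-1}\sum_O|c_O|e^{\kappa s(O)}.
$$

Define $\|\Phi\|'_\kappa$ with an extra factor $|X|$ in the sum. For sums of words made of matrix units, define $\|\Phi\|^*_\kappa$ with an extra factor $\omega(O)$. Multiples of the identity are collected separately as energy shifts. Translation invariance and $|X|\le s(O)$ give

$$
\sum_{O:\,i\in X}|c_O|e^{\kappa s(O)}=\|\Phi\|'_\kappa,\qquad \|\Phi\|'_{\kappa-\eta}\le\frac{\|\Phi\|_\kappa}{e\eta}.\tag{S7}
$$

Let a word $O$ of matrix units on $X$ overlap a word $O'$ on $X'$. On each common site their product is a multiple of a matrix unit. We rewrite $|r\rangle\langle r|$ as $1-p-D$ wherever it appears. The product then consists of at most $3^{|X\cap X'|}$ words, each with

$$
s\le s(O)+s(O')-|X\cap X'|.
$$

Their coefficients contain at most two square roots, coming from the unbounded letters. They are therefore at most $\sum_{i\in X\cap X'}(1+\max(m_i,n_i))$.

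For $\kappa\ge2$ the gain in $s$ absorbs the powers of 3. If $S$ is a sum of words of matrix units, summing with (S7) yields

$$
\|[\Phi,S]\|_\kappa\le2\|\Phi\|'_\kappa\|S\|^*_\kappa.\tag{S8}
$$

Write $\mathrm{ad}\,\Phi=[\Phi,S]$. Apply (S7) and (S8) $k$ times, lowering $\kappa$ by $\eta/k$ each time, and use $k^k\le e^kk!$. For $\kappa-\eta\ge2$ this gives

$$
\frac1{k!}\|\mathrm{ad}^k\Phi\|_{\kappa-\eta}\le\big(2\|S\|^*_\kappa/\eta\big)^k\|\Phi\|_\kappa.\tag{S9}
$$

All generators below are real and antisymmetric, so all Hamiltonians stay real and symmetric.

**First step.** Split $K=K_0+K'$, where the words of $K_0$ have one regular side and those of $K'$ have none. Dividing each word of $K_0$ by its energy difference gives $S_0$ with $[H_0,S_0]=tK_0$ and $\|S_0\|^*_6\le Ct$. By (S9),

$$
e^{-S_0}(H_0-tK)e^{S_0}=H_0-tK'-t[K',S_0]-\tfrac t2[K_0,S_0]+O(t^3),\tag{S10}
$$

with the remainder measured in $\|\cdot\|_5$.

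Let $\mathcal P$ project on the states without defects. The terms containing $K'$ vanish between two factors $\mathcal P$. The second order term becomes $-t^2\mathcal PKH_0^{-1}K\mathcal P$. Both hops must use the same bond in order to restore the parities. The possible processes are:

| Bond state | Intermediate states | Squared amplitude of each | Contribution |
|---|---|---|---|
| $11$ | $02,\ 20$ | $2t^2$ | diagonal $-A_1$ |
| $33$ | $24,\ 42$ | $12t^2$ | diagonal $-A_3$ |
| $13$ | $04$ | $4t^2$ | diagonal $-A_2$ |
| $13$ | $22$ | $6t^2$ | diagonal $-J$, exchange $-J$ |

The resulting bond operator is

$$
-A_r-(2J+A_2-A_r)(p_i+p_j)+Jq_{ij}+Gp_ip_j.\tag{S11}
$$

Words with two regular sides are linearly independent on the range of $\mathcal P$, and all other words vanish between two factors $\mathcal P$. So (S11) fixes the coefficients of the former to order $t^2$.

**Iteration.** Write (S10) as $H_0+Y_1+B_1$ plus a constant, where $B_1$ collects the bad words. Set

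$$
\kappa_1=4,\qquad\eta_\nu=2^{-\nu},\qquad\kappa_{\nu+1}=\kappa_\nu-2\eta_\nu>2.
$$

Put $y_\nu=\|Y_\nu\|'_{\kappa_\nu}$ and $z_\nu=\|B_\nu\|_{\kappa_\nu}$. Initially $y_1\le C_1t$ and $z_1\le C_1t^2$.

Given $B_\nu$, solve $[H_0,S_\nu]=-B_\nu$ word by word. By (S6), $\|S_\nu\|^*_{\kappa_\nu}\le Cz_\nu$. Conjugation with $e^{S_\nu}$ produces $H_0+Y_\nu+R_\nu$, where

$$
R_\nu=\sum_{k\ge1}\frac{\mathrm{ad}^kY_\nu}{k!}+\sum_{k\ge1}\Big(\frac1{k!}-\frac1{(k+1)!}\Big)\mathrm{ad}^kB_\nu .
$$

We use (S8) for $[Y_\nu,S_\nu]$, which costs no factor $1/\eta_\nu$, and (S9) for the rest. Provided that $y_\nu\le1$ and $C2^\nu z_\nu\le1/2$,

$$
\|R_\nu\|_{\kappa_\nu-\eta_\nu}\le Cz_\nu\,(y_\nu+4^\nu z_\nu).\tag{S12}
$$

Let $B_{\nu+1}$ be the bad part of $R_\nu$, and add its other words to $Y_\nu$ to form $Y_{\nu+1}$.

Suppose that $y_\nu\le2C_1t$ and $z_\nu\le C_1t^2\,8^{1-\nu}$. Then the provisos hold, and (S12) is at most $C_2t^3\,8^{-\nu}$ with $C_2$ independent of $\nu$. Hence

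$$
z_{\nu+1}\le C_2t^3\,8^{-\nu},\qquad \|Y_{\nu+1}-Y_\nu\|'_{\kappa_{\nu+1}}\le C_2t^3\,4^{-\nu}.
$$

For small $t$ this closes the induction.

Each sector of fixed $N$ is finite dimensional, and a word has norm at most $N+1$ on it. All series therefore converge in each sector, as does $\mathcal U=e^{S_0}e^{S_1}\cdots$. The limit has no bad words and differs from $H_0+Y_1$ by $O(t^3)$ in $\|\cdot\|'_2$. We conclude that

$$
\mathcal U^\dagger(H_0-tK)\,\mathcal U=\text{const}+\mathcal H_r+\lambda\sum_ip_i+Z,\qquad\lambda=-2d(2J+A_2-A_r).\tag{S13}
$$

Here $Z$ contains no bad words. Its part $Z_k$ with $k$ defective sides satisfies

$$
\|Z_2\|'_2\le Ct,\qquad\|Z_1\|'_2\le Ct^2,\qquad\|Z_0\|'_2\le Ct^3.\tag{S14}
$$

## Comparison with the pair Hamiltonian

Let $\mathcal B=\sum_{\langle ij\rangle}(q_{ij}+p_ip_j)+\sum_iD_i$. Since $J\asymp G\asymp t^2$, we have $t^2\mathcal B\le C\mathcal H_r$. We first show that, for every displacement $x\ne0$,

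$$
\sum_i\big(q_{i,i+x}+p_ip_{i+x}\big)\le C|x|^2\,\mathcal B.\tag{S15}
$$

The kinetic part is a standard estimate for the Heisenberg ferromagnet [16].

Join $i$ to $j=i+x$ by a shortest path, with bonds $e$. The operators involved commute with every $D_k$. If the path contains a defect, use $q_{ij}+p_ip_j\le2$.

Otherwise $q_e=1-\sigma_e=\frac12(1-\sigma_e)^2$, where $\sigma_e$ swaps the two sites of $e$. The swap of $i$ and $j$ is a product in which each $\sigma_e$ occurs at most twice. Also, $p_ip_j$ is carried into $p_ip_{i'}$, with $i'$ the second site of the path, by a product in which each $\sigma_e$ occurs at most once. Thus

$$
\|(1-\sigma_{ij})\phi\|\le2\sum_e\|(1-\sigma_e)\phi\|,\qquad \|p_ip_j\phi\|\le\|p_ip_{i'}\phi\|+\sum_e\|(1-\sigma_e)\phi\|.
$$

Squaring, applying the Cauchy-Schwarz inequality and summing over translations gives (S15).

**Words with one pair.** A word of $Z_0$ has equally many pairs on its two sides, and at least one. Those with exactly one sum to $\sum_{ij}h(i-j)b_i^\dagger b_j$. The kernel $h$ is real and even, and $|h(x)|\le Ct^3e^{-2|x|}$.

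We subtract its value at zero momentum, $\hat h=\sum_xh(x)=O(t^3)$. What remains is a sum of local terms which annihilate both the vacuum and the uniform one-pair state, a structure studied in Ref. [17]:

$$
\sum_{ij}h(i-j)b_i^\dagger b_j-\hat h\sum_ip_i=-\frac12\sum_{i\ne j}h(i-j)\,T_{ij},
$$

$$
T_{ij}=p_i+p_j-b_i^\dagger b_j-b_j^\dagger b_i=q_{ij}+2p_ip_j+p_iD_j+D_ip_j.\tag{S16}
$$

By (S15), this sum lies between $\pm Ct^3\mathcal B$.

**Other words.** There are no bad words, so each side of any other word is defective or has at least two pairs. To a defective side assign the operator $\Pi=\sum_{i\in X}(n_i+1)D_i$. To a regular side assign $\Pi=p_ip_j$, for two of its pairs.

A word has at most one nonzero entry in each row and column. That entry is at most $(\Pi_L\Pi_R)^{1/2}$, evaluated on its left and right configurations. Indeed, each of the at most two unbounded letters contributes at most $\sqrt{n+1}$, where $n$ may be taken to be either of its indices. The Cauchy-Schwarz inequality gives, for any $\theta>0$,

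$$
2|\langle\phi|O|\phi\rangle|\le\theta\langle\Pi_L\rangle_\phi+\theta^{-1}\langle\Pi_R\rangle_\phi.
$$

Take $\theta=1$ for $Z_0$ and $Z_2$. For $Z_1$, give weight $1/t$ to the defective side and $t$ to the regular side.

By (S7), the words of $Z_k$ which contain both $i$ and $j$ have total coefficient at most $e^{-2|i-j|}\|Z_k\|'_2$. We also have $\sum_i(n_i+1)D_i\le CH_0$. Together with (S14) and (S15), this gives

$$
\pm\Big(Z-\hat h\sum_ip_i\Big)\le CtH_0+Ct^3\mathcal B\le Ct\,\mathcal H_r.\tag{S17}
$$

**Proof of Theorem 3.** Use the identity

$$
N-rV=(\bar r-r)\sum_ip_i+\sum_i(n_i-r)D_i,
$$

and set $\mu_r(L)=\mu_0+(\lambda+\hat h)/(\bar r-r)$. This has the form (4). Subtracting $(\mu_r(L)-\mu_0)N$ from (S13) cancels $(\lambda+\hat h)\sum_ip_i$. It leaves a constant and a term between $\pm Ct^2H_0$. Equation (8) now follows from (S17). $\square$

## Equation of state

**Energy of the pair gas.** We show that

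$$
e_p(\delta)\asymp J\delta/\xi(\delta)^2,\qquad0<\delta\le1,\tag{S18}
$$

and that the upper bound also holds for finite $L$. The arguments are lattice versions of those in Ref. [18], with the trial state normalized as in Ref. [11].

Without defects, $\mathcal H_r\asymp J\mathcal K$, where $\mathcal K=\sum_{\langle ij\rangle}(q_{ij}+2p_ip_j)$. For a state $\phi$ of $M$ pairs,

$$
\langle\phi|\mathcal K|\phi\rangle=\sum_{|Y|=M-1}\ \sum_{\langle ij\rangle}|\phi(Y+i)-\phi(Y+j)|^2,\tag{S19}
$$

with the convention $\phi(Y+i)=0$ for $i\in Y$. Put $g_\ell=\ell$, $\ln2\ell$ and $1$ for $d=1$, $d=2$ and $d\ge3$, respectively. Then $\delta/g_\ell\asymp\xi^{-2}$ when $\ell\asymp\delta^{-1/d}$.

For the lower bound, take $\ell=\lceil(2/\delta)^{1/d}\rceil$ and $L$ a multiple of $\ell$. Cut the lattice into cubes of side $\ell$ and drop the bonds between them. The effective resistance between any two sites of such a cube is at most $Cg_\ell$ [19]. A function $F$ which vanishes somewhere in the cube therefore satisfies

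$$
\sum_i|F_i|^2\le C\ell^dg_\ell\sum_{\langle ij\rangle}|F_i-F_j|^2.
$$

By (S19), a cube with $m\ge2$ pairs has energy at least $cm/(\ell^dg_\ell)$. At most $V/\ell^d\le M/2$ pairs are alone in their cubes. Hence $\mathcal K\ge cM\delta/g_\ell$.

For the upper bound it suffices to treat small $\delta$. We may use labelled particles, with wave functions vanishing at coincident positions, because root-mean-square symmetrization does not raise the kinetic energy.

Choose an integer $\ell\asymp\delta^{-1/d}$ with $M(2\ell)^d\le V/2$. There is a function $0\le f\le1$ with $f(0)=0$, with $f(x)=1$ for $|x|\ge\ell$, and with $\sum|\nabla f|^2\le C/g_\ell$. One can take it linear in $d=1$, logarithmic in $d=2$, and equal to $1-\delta_{x,0}$ in $d\ge3$.

Let $\phi(X)\ge0$ be a normalized state of $m<M$ particles at $X=(x_1,\dots,x_m)$. Add a particle in the orbital

$$
\chi_X=F_X/\|F_X\|,\qquad F_X(y)=\min_kf(y-x_k),\qquad\|F_X\|^2\ge V/2.
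$$

The new particle has kinetic energy at most $Cm/(Vg_\ell)$. For a single hop $X\to X'$ of an old particle,

$$
\|\phi(X)\chi_X-\phi(X')\chi_{X'}\|^2=|\phi(X)-\phi(X')|^2+\phi(X)\phi(X')\|\chi_X-\chi_{X'}\|^2.
$$

Here $\|\chi_X-\chi_{X'}\|^2\le C/(Vg_\ell)$, and the sum of $\phi(X)\phi(X')$ over all hops is at most $dm$. Each insertion thus costs at most $C\delta/g_\ell$. This completes the proof of (S18).

**Defects do not lower the energy.** The function $e_p$ is convex and nonnegative, with $e_p(0)=0$. Exchanging the levels 1 and 3 gives $e_p(\delta)-e_p(1-\delta)=dG(2\delta-1)$. Its slopes therefore lie in $[0,2dG]$.

The operator $\mathcal H_r$ conserves the positions and occupations of the defects. Take a state of density $\rho\in[1,3]$ with definite defects. Put $\delta=|\rho-r|/2$ and $\mathcal N=\sum_{\rm defects}(n_i+1)$. Its number of pairs differs from $\delta V$ by at most $C\mathcal N$. Resetting the defect sites to $r$ raises the bond energy by at most $CJ\mathcal N$. The energy of the state is consequently at least

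$$
Ve_p(\delta)+(c-Ct^2)\,\mathcal N-o(V).
$$

So the ground state energy density of $\mathcal H_r$ at density $\rho$ equals $e_p(\delta)$.

**Proof of Theorem 1.** Let $\mu_r$ be any limit point of $\mu_r(L)$. Minimizing Eq. (8) at fixed density gives Eq. (6). Since $e_p(\delta)=o(\delta)$, $\mu_1$ is the right derivative of $e$ at $\rho=1$, and $\mu_3$ is its left derivative at $\rho=3$. In particular, the limit points are unique.

By (S18), the right side of Eq. (6) is strictly positive for $\rho\neq r$. Outside $[1,3]$ we use Eq. (8) together with $H_0\ge c(V-N)$ and $H_0\ge c(N-3V)$. These show that the slope of $e$ jumps by at least $c$ at $\rho=1$ and at $\rho=3$. By convexity, $\rho=r$ is then the only density on the stated part of each lobe, including $\mu=\mu_r$. Convexity also gives $1<\rho<3$ for $\mu_1<\mu<\mu_3$.

Finally, let $\Delta e(\delta)$ be the left side of Eq. (6). It is convex and vanishes at $\delta=0$, and $2|\mu-\mu_r|$ is a subgradient of it at $\delta$. For $\delta\le1/2$ this implies

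$$
\Delta e(\delta)/\delta\le2|\mu-\mu_r|\le\Delta e(2\delta)/\delta .
$$

Equations (6) and (S18) now give Eq. (5). $\square$

## Pair correlations

We prove Theorem 2(d). By part (a), $\delta V$ is an integer. Let $\psi$ be the ground state and $\phi=\mathcal U^\dagger\psi$. Both are real and translation invariant.

Equation (8) and the finite volume upper bound in (S18) give $\langle\mathcal H_r\rangle_\phi\le CVJ\delta/\xi^2$. Since $\xi^{-2}\le C\delta$,

$$
\langle(n_i+1)D_i\rangle_\phi\le Ct^2\delta^2,\qquad\langle p_i\rangle_\phi=\delta\,[1+O(t^2)].\tag{S20}
$$

Equations (S15) and (S16) then imply

$$
\langle b_i^\dagger b_j\rangle_\phi\ge\delta\,\big[1-Ct^2-C|i-j|^2/\xi^2\big].\tag{S21}
$$

It remains to undo the dressing. The estimates (S8) and (S9) also hold for an observable $\Phi$ localized near $i$. For this we omit the factor $V^{-1}$ from its norm and require the connected set defining $s$ to contain $i$. The sum over overlaps is now done using the translation invariance of $S$. Applying these estimates to the successive rotations gives

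$$
\mathcal U^\dagger b_i\,\mathcal U=b_i+\sum_Oc_OO,\qquad\sum_O|c_O|e^{2s(O)}\le Ct.
$$

These words contain no unbounded letters, and they change $N$ by $r-\bar r$. Insert this expansion at both $i$ and $j$. Overlapping words contribute at most $Ce^{-2|i-j|}$ in total. For disjoint words $O$ and $O'$ we claim that $|\langle O^\dagger O'\rangle_\phi|\le C\delta$. There are two cases.

1. Each word contains a letter $D$ or a right index different from $r$. Then $\|O\phi\|^2$ and $\|O'\phi\|^2$ are at most $C\delta$, by (S20).
2. One word, say $O'$, consists of matrix units whose right indices all equal $r$. Its change of $N$ is opposite in sign to that of creating pairs, so its left side is defective. Disjoint words commute, and (S20) gives $|\langle O^\dagger O'\rangle_\phi|\le\|O'^\dagger\phi\|\le Ct\delta$.

It follows that

$$
\big|\langle b_i^\dagger b_j\rangle_\psi-\langle b_i^\dagger b_j\rangle_\phi\big|\le Ct\delta+Ce^{-2|i-j|}.
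$$

Since $\psi\ge0$ and $\langle3|(a^\dagger)^2|1\rangle=\sqrt6$, we also have $\langle(a_i^\dagger)^2a_j^2\rangle_\psi\ge6\langle b_i^\dagger b_j\rangle_\psi$. Combining these two bounds with (S21) proves Eq. (7). $\square$
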